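\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools,enumerate,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[centering,vscale=0.72,hscale=0.7]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
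\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Mbar}{\overline{\mathscr M}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\inertia}{\mathsf I}
\newcommand{\inertiaDM}{\mathsf I^{\mathsf{DM}}}
\newcommand{\Bad}{\mathsf{Bad}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Curves as twisted sectors]{Every curve over $\overline{\mathbb Q}$ is a twisted sector of an orbifold with everywhere good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth projective curve over $\Qbar$ is a connected component of the fixed locus of a finite order automorphism of a variety with good reduction at \emph{every} place. In particular, it is a twisted sector of a smooth proper Deligne--Mumford (DM) stack over the ring of integers of a number field. If the curve has potentially bad reduction above exactly $k\geq 1$ primes, the smallest possible order of the automorphism is the product of these primes, and the smallest possible dimension of the variety is $k+1$. The construction applies to the fibers of other logarithmically smooth families. It follows that the first cohomology group of every abelian variety over $\Qbar$ occurs in the orbifold cohomology of such a stack, whose ordinary cohomology is unramified. We also show, in characteristic zero, that a classical DM stack is a local complete intersection wherever a single sector of its derived orbifold inertia has a perfect cotangent complex.
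\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hochschild--Kostant--Rosenberg (HKR) theorem for a Deligne--Mumford stack computes its Hochschild homology from the components of its inertia stack, the \emph{twisted sectors}. To use it, one has to know which properties pass from a stack to its sectors. Fu, Porta, Scherotzke and Sibilla \cite{FPSS} prove such a theorem over an arbitrary base ring for \emph{strongly tame} stacks, whose stabilizers have order invertible on the base. They show that the sectors of a smooth strongly tame stack are smooth, and that those of an lci one are quasi-smooth.

Over the ring of integers of a number field, strong tameness forces all stabilizers to be trivial. The interesting smooth proper stacks over such a ring, beginning with the moduli stacks of stable curves, are wild. This paper studies twisted sectors when the hypotheses above are removed:
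\begin{enumerate}\itemsep=0.2cm
\item we show that without tameness every curve is a twisted sector of a stack with everywhere good reduction;
\item we determine the smallest stabilizer and the smallest codimension for which this happens;
\item we show, in characteristic zero, that no sector has a perfect cotangent complex above a non-lci point of a classical stack.
\end{enumerate}

\subsection{Historical context}

Let $G$ be a finite group acting on a smooth variety $Y$ in characteristic zero. The orbifold HKR theorem, in the form of \cite{ACH} and \cite[\S6.1]{FPSS}, reads
\begin{equation}\label{eq:HKR}
\HH_{-i}([Y/G])\simeq\Big(\bigoplus_{g\in G}\bigoplus_{q-p=i}H^q(Y^g,\Omega^p_{Y^g})\Big)^G .
\end{equation}
Hochschild homology thus sees the cohomology of the whole inertia stack $\inertia[Y/G]$, which is called the orbifold cohomology of $[Y/G]$.

Suppose now that $Y$ is smooth and proper over a ring of integers $\cO_K$. By smooth and proper base change, the $\ell$-adic cohomology of the generic fiber of $[Y/G]$ is unramified away from $\ell$; see \cite{BE} for general smooth proper DM stacks. At primes not dividing the order of $g$, the scheme $Y^g$ is smooth \cite[Proposition 3.4]{Ed}, so the twisted sectors have good reduction there too.

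At the remaining primes they need not. For example, the modular curve $Y_1(N)$ occurs in the fixed locus of the cyclic permutation of the markings on $\mathscr M_{1,N}$. Such examples are very special, and they leave open whether the smoothness of $Y$ restricts the degenerations of $Y^g$. For curves we shall see that it does not.

\subsection{Twisted sectors of wild stacks}

\begin{defin}\label{def:realization}
Let $X$ be a connected smooth projective variety over $\Qbar$.
\begin{enumerate}\itemsep=0.2cm
\item $\Bad(X)$ is the finite set of prime numbers $p$ such that, at some place of $\Qbar$ above $p$, the variety $X$ has no smooth proper model.
\item A \emph{realization} of $X$ consists of a number field $K\subset\Qbar$, a connected smooth projective $\cO_K$-scheme $Y$, and an $\cO_K$-automorphism $\sigma$ of $Y$ of finite order, such that $X$ is isomorphic to a connected component of $(Y_{\Qbar})^\sigma$. Its \emph{order} is the order of $\sigma$, and its \emph{codimension} is that of $X$ in $Y_{\Qbar}$.
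\end{enumerate}
\end{defin}

Given a realization, $\cY=[Y/\langle\sigma\rangle]$ is a smooth proper DM stack over $\cO_K$, and $X\times\mathsf B\langle\sigma\rangle$ is a connected component of $\inertia\cY_{\Qbar}$.

\begin{thm}[\S\ref{subsec:curves}]\label{thm:curves}
Let $X$ be a connected smooth projective curve over $\Qbar$.
\begin{enumerate}\itemsep=0.2cm
\item For every nonempty finite set of primes $S\supset\Bad(X)$, the curve $X$ has a realization of order $\prod_{p\in S}p$ and codimension $|S|$.
\item Every realization of $X$ has order divisible by $\prod_{p\in\Bad(X)}p$ and codimension at least $|\Bad(X)|$.
\end{enumerate}
\end{thm}

In particular, a curve has potentially good reduction away from $p$ if and only if it is a fixed curve of an automorphism of order $p$ of a \emph{surface} with everywhere good reduction. Neither the order nor the codimension depends on the genus, on the dual graphs of the stable reductions, or on the thickness of their nodes.

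\subsection{Logarithmically smooth families}

The existence statement is a case of a theorem in arbitrary dimension.

\begin{defin}\label{def:admissible}
An \emph{admissible family} over $\cO_K$ consists of:
\begin{enumerate}\itemsep=0.2cm
\item a connected smooth proper DM stack $\cB$ over $\cO_K$ with projective coarse space, carrying a vector bundle on whose fibers the stabilizers act faithfully;
\item a relative normal crossings divisor $D\subset\cB$;
\item a projective log smooth morphism $\cX\to(\cB,D)$, where the log structure of $\cX$ is trivial over $\cB\smallsetminus D$.
\end{enumerate}
\end{defin}

\begin{thm}[\S\ref{subsec:proof}]\label{thm:families}
Let $\cX\to(\cB,D)$ be an admissible family. Let $b\in\cB(\cO_K)$ be a section whose generic point lies outside $D$, and assume that the fiber $X$ over $b_{\Qbar}$ is connected. Let $S$ be a nonempty finite set of primes containing the residue characteristics of the points where $b$ meets $D$. Then $X$ has a realization of order $\prod_{p\in S}p$ and codimension $|S|$.
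\end{thm}

Here is the idea for a single prime $p$. Put $X$ in a log smooth family over a curve. Bad reduction means that the point $b$ under $X$ is congruent to a point $d$ under a degenerate fiber. After base change along a cyclic cover branched at $b$, the fiber $X$ becomes a fixed component. For a general cover, the preimage of $d$ is an orbit of colliding sections, and log smoothness is lost. But an automorphism of order $p$ can have \emph{several} fixed points in one residue disc. We construct a cover with good reduction that is branched at both $b$ and $d$, and the pulled back family then stays log smooth. For several primes, a single curve cannot work, by Theorem~\ref{thm:curves}-(2). We use one cover for each prime and couple them through a hypersurface in a blow-up.

\begin{rem}
We do not prove that every smooth projective variety over $\Qbar$ has a realization, and we do not know whether this is true. The method needs the degenerate reductions of $X$ to occur in an admissible family.
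\end{rem}

\subsection{Applications}

\begin{cor}[\S\ref{subsec:cohomology}]\label{cor:abelian}
Let $A$ be an abelian variety over $\Qbar$. There are a number field $K$ over which $A$ is defined and a smooth proper DM stack $\cY$ over $\cO_K$, with cyclic stabilizers, such that for every $\ell$ the $\mathrm{Gal}(\Qbar/K)$-representation $H^1(A,\Q_\ell)$ is a direct summand of $H^1(\inertia\cY_{\Qbar},\Q_\ell)$. Every finite product of curves has a realization, and its Hochschild homology is a direct summand of that of the geometric generic fiber of the associated stack.
\end{cor}

Take $A$ to be an elliptic curve with non-integral $j$-invariant. The orbifold cohomology of $\cY$ is then ramified at a place not dividing $\ell$, for suitable $\ell$, and it stays ramified over every finite extension of $K$.

\subsection{Twisted sectors of singular stacks}

The \emph{orbifold inertia} $\inertiaDM\cY$ of \cite{FPSS} is a derived enhancement of the inertia stack. It is observed in \cite[\S6.1]{FPSS} that it can be derived even when $\cY$ is classical, so that it carries information on the singularities of $\cY$. Our last result is a converse to the fact that $\inertiaDM$ preserves quasi-smoothness.

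\begin{thm}[\S\ref{sec:singular}]\label{thm:lci}
Let $\cY$ be an underived DM stack of finite type over an algebraically closed field $k$ of characteristic zero, and let $(y,g)$ be a $k$-point of $\inertiaDM\cY$. If the fiber of $\bbL_{\inertiaDM\cY}$ at $(y,g)$ is bounded, then $\cY$ is a local complete intersection at $y$.
\end{thm}

For $g=1$ this is classical. For other $g$, the hypothesis concerns only the $g$-invariant part of the cotangent complex.

\subsection{Related works}

The covers of \S\ref{sec:covers} come from the deformation of Artin--Schreier to Kummer theory of Sekiguchi, Oort and Suwa \cite{SOS}. The position of the fixed points of an order $p$ automorphism of a disc was studied in depth by Green and Matignon \cite{GM}, and proving good reduction by comparing genera is a standard method in that subject. The removal of stabilizers in \S\ref{sec:curve} follows Kresch and Vistoli \cite{KV}. The passage to all primes at once is Rumely's local-global principle \cite{Ru,MB}. Theorem~\ref{thm:lci} combines Kreknin's theorem on Lie algebras \cite{Kr} with the radical theorem of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{FHJLT}.

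\subsection*{Conventions}
$K\subset\Qbar$ is a number field. To \emph{enlarge $K$} is to replace it by a finite extension and to pull back all the data. For a prime $\fp$ of $K$ above $p$ we normalize $v_\fp(p)=1$, so that valuations do not change when $K$ is enlarged. We write $\lambda_p=\zeta_p-1$, where $\zeta_p$ is a primitive $p$-th root of unity. It is a unit away from $p$, and $v_\fp(\lambda_p)=1/(p-1)$ for $\fp\mid p$. Log structures are fine and saturated, on the \'etale site, and fiber products of log schemes are taken in that category. The log structure of $\Spec\cO_K$ is always \emph{trivial}.

\section{Preliminaries}

\subsection{Integral points and Bertini theorems}

\begin{recollection}[Rumely's theorem \cite{Ru,MB}]\label{rec:Rumely}
Let $U\subset\bbA^n_{\cO_K}$ be an open subscheme that surjects onto $\Spec\cO_K$. Then $U(\cO_K)\neq\emptyset$ after enlarging $K$.
\end{recollection}

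\begin{lem}\label{lem:Bertini}
Let $k$ be an algebraically closed field, $z\in\bbP^M(k)$ and $c\geq1$. Let $\Sigma\subset\bbP^M_k$ be a closed subset of dimension $<c$ that does not contain $z$. Let $T_1,\dots,T_r$ be smooth connected locally closed subvarieties, and assume that those containing $z$ have dimension $\geq c$. Then, for general quadrics $h_1,\dots,h_c$ vanishing at $z$, the common zero locus misses $\Sigma$, and at each of its points on $T_j$ the forms $dh_i|_{T_j}$ are linearly independent.
\end{lem}

\begin{proof}
The quadrics through $z$ surject onto $\cO/\mathfrak m_w^2$ for every $w\neq z$, and onto $\mathfrak m_z/\mathfrak m_z^2$. Vanishing at a given point of $\Sigma$ therefore has codimension $c$. If $\dim T_j=d$, failure at a given point $w\neq z$ of $T_j$ has codimension $c+\max(d-c+1,0)>d$. Failure at $z$ is a proper closed condition because $d\geq c$ in that case.
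\end{proof}

\begin{lem}\label{lem:arithmetic_Bertini}
Let $Z\subset\bbP^M_{\cO_K}$ be closed and $z\in Z(\cO_K)$. Let $H\to\Spec\cO_K$ be the vector bundle of $c$-tuples of quadrics vanishing along $z$. Let $F\subset H\times Z$ be a closed subset whose image in $H$ contains no fiber of $H\to\Spec\cO_K$. After enlarging $K$, there is $h\in H(\cO_K)$ such that $\{h\}\times Z$ is disjoint from $F$.
\end{lem}

\begin{proof}
After enlarging $K$ the bundle $H$ is trivial. The image of $F$ is closed because $Z$ is proper. Apply Recollection~\ref{rec:Rumely} to its complement.
\end{proof}

The formation of $H$ commutes with base change, so the hypothesis on $F$ can be checked on geometric fibers with Lemma~\ref{lem:Bertini}.

\subsection{Logarithmic geometry}

\begin{recollection}[\cite{Ka1}]\label{rec:log}
\hfill
\begin{enumerate}\itemsep=0.2cm
\item Log smooth morphisms are stable under composition and base change. A fiber product of log schemes is finite over the fiber product of the underlying schemes.
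\item The blow-up of a simple normal crossings pair along the intersection of two boundary components is log \'etale.
\item Let $Z\to P$ be log smooth, and let $h$ be a function vanishing at $w\in Z$ with $dh\neq0$ in $\Omega^{1,\log}_{Z/P}\otimes k(w)$. Then $\{h=0\}$, with the induced log structure, is log smooth over $P$ near $w$. Indeed, $Z\to P\times\bbA^1$ is log smooth at $w$ by \cite[Proposition 3.12]{Ka1}.
\end{enumerate}
\end{recollection}

\begin{lem}\label{lem:resolution}
Let $Y_0$ be a projective log smooth $\cO_K$-scheme on which a finite group $G$ acts by automorphisms of log schemes. There are a smooth projective $\cO_K$-scheme $Y$ with a $G$-action and an equivariant morphism $Y\to Y_0$ that is an isomorphism over the locus where the log structure is trivial.
\end{lem}

\begin{proof}
The log scheme $Y_0$ is log regular \cite[Theorem 8.2]{Ka2}. A log regular scheme can be made regular by a sequence of log blow-ups \cite{Ni}, and the sequence can be chosen functorially for strict morphisms \cite[\S3.4]{IT}. The resulting $Y\to Y_0$ is thus projective, log \'etale and equivariant, and it is an isomorphism over the locus of trivial log structure. A log regular scheme is regular exactly when its characteristic monoids are free. Hence $Y$ is log smooth over $\cO_K$ with free characteristic monoids. It is flat, and its geometric fibers are log regular with the same monoids, hence regular. So $Y$ is smooth over $\cO_K$.
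\end{proof}

\section{Cyclic covers with two branch points at a prescribed distance}\label{sec:covers}

Let $t$ be the coordinate on $\bbP^1$.

\begin{prop}\label{prop:cover}
Let $p$ be a prime. For each prime $\fp\mid p$ of $K$, fix a rational number $\varepsilon_\fp$ with $0<\varepsilon_\fp<p/(p-1)$. After enlarging $K$, there exist a smooth projective curve $E_p$ over $\cO_K$ with a faithful action of $\Z/p$ and quotient map $E_p\to\bbP^1_{\cO_K}$, a closed subset $R_p\subset\bbA^1_{\cO_K}$ finite over $\cO_K$, and an element $o_p\in\cO_K$, such that:
\begin{enumerate}\itemsep=0.2cm
\item $E_p\to\bbP^1$ is \'etale outside $R_p$;
\item on the generic fiber it is totally ramified over $0$ and over $o_p$, and the divisor $\{t=0\}$ pulls back to $p\cdot e_p$ for a section $e_p$ of $E_p$;
\item $o_p$ is a unit away from $p$, and $v_\fp(o_p)=\varepsilon_\fp$ for every $\fp\mid p$.
\end{enumerate}
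\end{prop}

\begin{proof}
Write $\lambda=\lambda_p$. Since the class group is finite, after enlarging $K$ we can find $o_0\in\cO_K$ satisfying (3), and $c_0\in K$ with $o_0c_0^p=-\lambda^p$. The element $c_0$ is a unit away from $p$, and it has positive valuation above $p$ because $\varepsilon_\fp<v_\fp(\lambda^p)$. For a unit $u$, put
\[
o=o_0u^p,\qquad a=o_0u^p-c_0u^{-1},\qquad \Phi(t)=t(t-a)^p+\lambda^p .
\]
Then $\Phi(o)=0$, the element $o$ satisfies (3), and $v_\fp(a)>0$ for all $\fp\mid p$.

\medskip
\emph{Choice of $u$.} Work over a geometric point of $\Spec\cO_K[1/p]$. We have
\[
\Phi'(t)=(t-a)^{p-1}\big((p+1)t-a\big),\qquad\Phi(a)=\lambda^p\neq0 .
\]
A multiple root $t$ of $\Phi$ must satisfy $a=(p+1)t$ and $(-p)^pt^{p+1}+\lambda^p=0$. This leaves finitely many values of $a$, and hence of $u$. The discriminant locus of $\Phi$ in $\mathbb G_{m,\cO_K[1/p]}$ is therefore quasi-finite over the base, and so is its closure in $\mathbb G_{m,\cO_K}$. By Recollection~\ref{rec:Rumely}, after enlarging $K$ there is $u\in\cO_K^\times$ for which $\Phi$ is separable over $\cO_K[1/p]$. As $\Phi(0)=\lambda^p$, the polynomial $t\Phi(t)$ is also separable over $\cO_K[1/p]$.

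Set $o_p=o$ and $R_p=\{t\Phi(t)=0\}$. Let $E_p$ be the normalization of $\bbP^1_{\cO_K}$ in the Kummer extension
\begin{equation}\label{eq:Kummer}
y^p=\frac{\Phi(t)}{t(t-a)^p}=1+\frac{\lambda^p}{t(t-a)^p}.
\end{equation}
On the generic fiber, the branch points are $0$ and the $p+1$ roots of $\Phi$. By Riemann--Hurwitz the genus is $p(p-1)/2$.

\medskip
\emph{Smoothness away from $p$.} Over $\cO_K[1/p]$, the cover is obtained locally by extracting a $p$-th root either of a unit or of an equation of the \'etale divisor $R_p$. It is therefore smooth, and \'etale outside $R_p$.

\medskip
\emph{Smoothness at $\fp\mid p$.} Substituting $y=1+\lambda z$ in \eqref{eq:Kummer} gives
\[
\frac{(1+\lambda z)^p-1}{\lambda^p}=\frac1{t(t-a)^p}.
\]
The left side is a monic polynomial in $z$ with integral coefficients, and it reduces to $z^p-z$. Since $a\equiv0$, the right side reduces to $t^{-(p+1)}$. Thus the cover is \'etale at the generic point of the fiber at $\fp$, with residue extension
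\[
z^p-z=t^{-(p+1)} .
\]
This Artin--Schreier curve is geometrically connected of genus $p(p-1)/2$. The normal surface $E_p$ is Cohen--Macaulay and finite flat over $\bbP^1_{\cO_K}$, so its fiber at $\fp$ is geometrically integral. By flatness its arithmetic genus is $p(p-1)/2$, which is also the genus of its normalization. The fiber is therefore smooth.

\medskip
Outside $R_p$ the cover is \'etale in codimension one, so (1) follows from purity of the branch locus. The pullback of $\{t=0\}$ is a Cartier divisor without vertical components whose generic fiber is $p$ times a rational point. This gives (2).
\end{proof}

We give $\bbP^1$ the log structure of $\{t=0\}$ and $E_p$ that of $e_p$. Both are log smooth over $\cO_K$. The cover is a $\Z/p$-invariant morphism of log schemes, strict and \'etale outside $R_p$.

\section{Reduction to a family over a curve}\label{sec:curve}

We keep the notation and hypotheses of Theorem~\ref{thm:families}. To apply Proposition~\ref{prop:cover}, we replace the base by a curve on which $b$ is not too close to the boundary.

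\begin{prop}\label{prop:curve}
After enlarging $K$, there exist a smooth projective curve $C$ over $\cO_K$, a disjoint union of sections $D_C\subset C$, a log morphism $(C,D_C)\to(\cB,D)$, and a lift of $b$ to $C(\cO_K)$, still written $b$, such that:
\begin{enumerate}\itemsep=0.2cm
\item $b$ meets $D_C$ exactly at the primes above $S$;
\item if $b$ meets the section $d_\fp\subset D_C$ at $\fp\mid p$, and $q$ is a local equation of $d_\fp$ there, then $\varepsilon_\fp\coloneqq v_\fp(q(b))$ satisfies $0<\varepsilon_\fp\leq1/(p-1)$;
\item $d_\fp\neq d_\fq$ whenever $\fp$ and $\fq$ have different residue characteristics.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: auxiliary coordinates.} Replace $\cB$ by $\cB\times(\bbP^1)^S$, with coordinates $(x_p)_{p\in S}$ on the new factors. Add the divisors $\{x_p=0\}$ to $D$, and replace $b$ by $(b,(\lambda_p)_{p\in S})$. Now $b$ meets $D$ exactly at the primes above $S$.

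\medskip
\emph{Step 2: blow-ups.} Blow up the locus where the largest number of branches of $D$ meet, then the strict transform of the locus where one branch fewer meet, and so on. The reduced total transform of $D$ is then a relative normal crossings divisor $\sum D_i$ with each $D_i$ smooth over $\cO_K$. The section $b$ lifts by properness.

Fix a prime $\fp$ above $S$, and let $n_i\in\Z_{\geq0}$ be the intersection multiplicity of $b$ with $D_i$ at $\fp$. If $n_i,n_j>0$ with $i\neq j$, blow up $D_i\cap D_j$. This replaces $n_i,n_j$ by $\min(n_i,n_j)$, $|n_i-n_j|$ and $0$, so it decreases $\sum n_i$. After finitely many steps, $b$ meets a single $D_i$ at $\fp$. Repeat this for each prime above $S$. The later centers do not meet $b$ at the primes already treated.

We obtain a smooth proper stack $\cB_1$, projective over $\cB$, with a relative normal crossings divisor whose crossings $b$ avoids.

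\medskip
\emph{Step 3: removal of stabilizers.} Let $V$ be the pullback to $\cB_1$ of a nonzero bundle as in Definition~\ref{def:admissible}, and let $r\geq2$ be the rank of $V\oplus\cO$. The stabilizers act faithfully on the fibers of $\bbP(V\oplus\cO)$. Let $\cB_2$ be the $(r+1)$-fold fiber power of this projective bundle over $\cB_1$, with the pulled back boundary. The points of $\cB_2$ with nontrivial stabilizer form a closed subset of codimension at least $r+1$ in every fiber over $\Spec\cO_K$.

After enlarging $K$, the module $b^*(V\oplus\cO)$ has a basis $e_1,\dots,e_r$. The projective frame $(e_1,\dots,e_r,\sum e_i)$ lifts $b$ to $\cB_2$. Only the identity fixes a projective frame, so this lift has trivial stabilizer at every point.

The coarse space $B$ of $\cB_2$ is projective over $\cO_K$, since a power of a line bundle that is ample relative to $\cB$ descends to a relatively ample bundle on the coarse spaces. Let $n$ be its relative dimension, and let $\Sigma\subset B$ be the image of the locus with nontrivial stabilizer. Then $B^\circ=B\smallsetminus\Sigma$ is an open subscheme of $\cB_2$ containing $b$, and the fibers of $\Sigma$ have dimension at most $n-2$.

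\medskip
\emph{Step 4: cutting down.} Embed $B$ in a projective space, and consider tuples $h=(h_1,\dots,h_{n-1})$ of quadrics vanishing along $b$. Let $F$ be the set of pairs $(h,w)$ with $h(w)=0$ such that either $w\in\Sigma$, or $w\in B^\circ$ and the $dh_i$ are dependent in $\Omega^{1,\log}_{B^\circ/\cO_K}\otimes k(w)$. This set is closed.

In a geometric fiber, independence of the $dh_i$ as log forms at $w$ is equivalent to independence of their restrictions to the boundary stratum through $w$. By Step 2, the stratum through $b$ has dimension at least $n-1$. Lemmas~\ref{lem:Bertini} and~\ref{lem:arithmetic_Bertini} thus provide, after enlarging $K$, a tuple $h$ avoiding $F$. Its zero locus $C\subset B^\circ$ is a smooth projective curve over $\cO_K$ containing $b$. In every fiber it avoids the crossings of the boundary and meets the boundary transversally. The induced divisor $D_C$ is finite \'etale over $\cO_K$, so it is a disjoint union of sections after enlarging $K$. This proves (1).

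Let $\fp\mid p$. The zeros of $x_p$ on $C$ lie in $D_C$, so near $b(\fp)$ we have $x_p=q^e\cdot(\text{unit})$ with $e\geq1$. Evaluating at $b$ gives $e\,\varepsilon_\fp=v_\fp(\lambda_p)$, which proves (2). Moreover, $x_p$ vanishes identically on $d_\fp$. For $\ell\in S\smallsetminus\{p\}$, the function $x_\ell$ does not, because it is a unit at $d_\fp(\fp)=b(\fp)$. This proves (3).
\end{proof}

\section{Construction of the orbifold}

\subsection{Coupling the covers to the family}

For each $p\in S$, apply Proposition~\ref{prop:cover} to the numbers $\varepsilon_\fp$ of Proposition~\ref{prop:curve}. We obtain $E_p$, $R_p$ and $o_p$. For $I\subset S$, put
\[
P_I=\prod_{p\in I}\bbP^1,\qquad E_I=\prod_{p\in I}E_p ,
\]
with the product log structures, and let $t_p$ be the coordinate on the factor of $P_I$ indexed by $p$.

\begin{construction}\label{constr:W}
Let $D_p\subset D_C$ be the union of the sections $d_\fp$ with $\fp\mid p$. By Proposition~\ref{prop:curve}-(3), the $D_p$ are pairwise disjoint. Hence so are the smooth codimension two subschemes
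\[
D_p\times\{t_p=0\}\subset C\times P_S .
\]
Let $W$ be the blow-up of $C\times P_S$ along their union, and let $\Delta\subset W$ be the reduced preimage of the boundary. Then $(W,\Delta)$ is a relative simple normal crossings pair, log \'etale over $C\times P_S$. In particular, $W\to P_I$ is log smooth for every $I\subset S$. Let $\gamma\in W(\cO_K)$ be the lift of the section $(b,(o_p)_{p\in S})$.
\end{construction}

Near the exceptional divisor indexed by $p$, with $q$ a local equation of $D_p$, the two charts of $W$ are
\begin{equation}\label{eq:charts}
q=t_p\,s\qquad\text{and}\qquad t_p=q\,s' .
\end{equation}
The morphism $W\to P_S$ is smooth outside the loci $\{q=s'=0\}$.

\begin{lem}\label{lem:gamma}
At every point of $\gamma$, the morphism $W\to P_S$ is smooth, and $\Delta$ coincides locally with the pullback of the boundary of $P_S$.
\end{lem}

\begin{proof}
Away from $S$, the section $b$ avoids $D_C$ and the claim is clear. At $\fp\mid p$ with $p\in S$, we have
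\[
v_\fp(q(b))=\varepsilon_\fp=v_\fp(o_p).
\]
So $\gamma(\fp)$ lies in the first chart of \eqref{eq:charts}, and $s$ is a unit there.
\end{proof}

This is where the equality of the two distances is used. It allows a hypersurface through $\gamma$ to be transverse to the fibers of $W\to P_S$ along the whole of $\gamma$. For $w\in W$, write $I(w)=\{p\in S: t_p(w)\in R_p\}$.

\begin{prop}\label{prop:Gamma}
After enlarging $K$, there is a hypersurface $\Gamma\subset W$ containing $\gamma$ such that, for the induced log structure, $\Gamma\to P_{I(w)}$ is log smooth at every $w\in\Gamma$.
\end{prop}

\begin{proof}
Embed $W$ in a projective space and consider quadrics $h$ vanishing along $\gamma$. For $I\subset S$, let $F_I$ be the set of pairs $(h,w)$ such that
\[
h(w)=0,\qquad t_p(w)\in R_p\ \text{ for all }p\in I,\qquad dh=0\ \text{ in }\Omega^{1,\log}_{W/P_I}\otimes k(w).
\]
Each $F_I$ is closed. By Recollection~\ref{rec:log}-(3), it suffices to find $h$ avoiding $F=\bigcup_IF_I$. By Lemma~\ref{lem:arithmetic_Bertini}, it suffices to do so over each geometric point $\Spec k\to\Spec\cO_K$.

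Let $\Delta^+$ be the union of $\Delta_k$ and of the divisors $\{t_p=\rho\}$, for $p\in S$ and $\rho\in R_p(k)\smallsetminus\{0\}$. By \eqref{eq:charts}, it is a simple normal crossings divisor on $W_k$. Let $w\in W(k)$, put $I=I(w)$, and let $T$ be the stratum of $\Delta^+$ through $w$. We claim that if $h(w)=0$ and $dh|_T\neq0$ at $w$, then $(h,w)\notin F$.

Choose local coordinates $z_j$ at $w$ adapted to \eqref{eq:charts}. A basis of $\Omega^{1,\log}_{W_k}$ at $w$ is formed by $d\log z_j$ for the coordinates that define components of $\Delta_k$, and by $dz_j$ for the others. The subspace pulled back from $P_I$ has one generator for each $p\in I$:
\begin{itemize}
\item if $t_p(w)\neq0$, it is $dz_j$ with $z_j=t_p-t_p(w)$;
\item if $t_p(w)=0$, it is $d\log t_p$, which is one of the $d\log z_j$ or the sum of two of them.
\end{itemize}
Different primes $p$ involve different coordinates. The value of $dh$ at $w$ has no $d\log$ component. It therefore lies in this subspace only if it is a combination of generators of the first kind, which means that $dh|_T=0$. Thus $(h,w)\notin F_I$. It follows that $(h,w)\notin F_J$ for $J\subset I$, and this holds trivially for the other $J$. The claim is proved.

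By Lemma~\ref{lem:gamma}, the stratum of $\Delta^+$ through $\gamma_k$ contains a neighborhood of $\gamma_k$ in its fiber over $P_S$. It has dimension at least one. Lemma~\ref{lem:Bertini} with $c=1$, applied to the strata of $\Delta^+$, now gives the required $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:families}}\label{subsec:proof}

The composite $\Gamma\to C\to\cB$ is a log morphism. Form the fiber products of log schemes
\[
\begin{tikzcd}
\cX\arrow{d} & \cX_\Gamma\coloneqq\cX\times_{\cB}\Gamma\arrow{l}\arrow{d} & Y_0\coloneqq\cX_\Gamma\times_{P_S}E_S\arrow{l}\arrow{dd}\\
\cB & \Gamma\arrow{l}\arrow{d} & \\
 & P_S & E_S\arrow{l}
\end{tikzcd}
\]
The scheme $Y_0$ is projective over $\cO_K$. The cyclic group $G=\prod_{p\in S}\Z/p$ acts on it through $E_S$, by automorphisms of log schemes. Let $\sigma$ be a generator of $G$.

\begin{lem}\label{lem:Y0}
$Y_0$ is log smooth over $\cO_K$.
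\end{lem}

\begin{proof}
Let $y\in Y_0$ lie over $w\in\Gamma$, and put $I=I(w)$. For $p\notin I$, the cover $E_p\to\bbP^1$ is strict and \'etale over $t_p(w)$. Hence $Y_0\to\cX_\Gamma\times_{P_I}E_I$ is strict and \'etale at $y$. By Proposition~\ref{prop:Gamma}, the composite $\cX_\Gamma\to\Gamma\to P_I$ is log smooth above a neighborhood of $w$. By base change, $Y_0\to E_I$ is log smooth at $y$. Finally, $E_I$ is log smooth over $\cO_K$.
\end{proof}

Let $Y\to Y_0$ be the equivariant resolution of Lemma~\ref{lem:resolution}. It remains to find $X$ in its fixed locus.

We have $I(\gamma_K)=S$, and the log structures of $\Gamma$ at $\gamma_K$ and of $P_S$ at $(o_p)_K$ are trivial. By Proposition~\ref{prop:Gamma}, the morphism $\Gamma\to P_S$ is smooth at $\gamma_K$. Its relative dimension is zero, so it is \'etale there. Choose an open neighborhood $U\subset\Gamma_K$ of $\gamma_K$ that is \'etale over $P_S$ and has trivial log structure.

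Over $U$, all the log structures are trivial. So $Y$ agrees there with $Y_0$, which is the ordinary fiber product $\cX_U\times_{P_S}E_S$. Since $\sigma$ acts only on the second factor,
\[
(\cX_U\times_{P_S}E_S)^\sigma=\cX_U\times_{P_S}(E_{S,K})^\sigma .
\]
The element $\sigma$ acts nontrivially on every $E_p$, so $(E_{S,K})^\sigma$ is finite \'etale over $K$. Geometrically, the fixed locus over $U$ is therefore a finite disjoint union of fibers of $\cX$.

Each $E_p$ is totally ramified over $o_p$. Hence there is a unique point of $E_{S,K}$ above $(o_p)_K$, and it is fixed. Together with $\gamma_K$, it contributes the fiber $X$. This fiber is open in $(Y_{\Qbar})^\sigma$, proper and connected, so it is a connected component. Its codimension is $\dim U=|S|$. The eigenvalues of $\sigma$ on its normal bundle are one primitive $p$-th root of unity for each $p\in S$.

Replace $Y$ by its connected component containing this fiber. It is stable under $\sigma$, and the eigenvalues show that $\sigma$ acts on it with order exactly $\prod_{p\in S}p$. \qed

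\subsection{Curves, and sharpness}\label{subsec:curves}

\begin{prop}\label{prop:sharp}
Let $(Y,\sigma)$ be a realization of a connected smooth projective variety $X$. For every $p\in\Bad(X)$, some eigenvalue of $\sigma$ on the normal bundle of $X$ is a nontrivial root of unity of $p$-power order.
\end{prop}

\begin{proof}
Choose $m$ such that $\sigma'=\sigma^{p^m}$ has order prime to $p$. By \cite[Proposition 3.4]{Ed}, the fixed scheme $Y^{\sigma'}$ is smooth and proper over $\cO_K\otimes\Z_{(p)}$. Every connected component of its geometric generic fiber thus has a smooth proper model at every place above $p$.

The eigenvalue $1$ of $\sigma$ does not occur on the normal bundle of $X$. If no nontrivial $p$-power root of unity occurs either, then $1$ is not an eigenvalue of $\sigma'$. In that case $X$ is a connected component of $(Y_{\Qbar})^{\sigma'}$, and $p\notin\Bad(X)$.
\end{proof}

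\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Statement (2) follows from Proposition~\ref{prop:sharp}, since distinct primes give distinct eigenvalues.

For (1), let $g$ be the genus of $X$. If $g=0$, apply Theorem~\ref{thm:families} to $\bbP^1\to\Spec\cO_K$ with $D=\emptyset$. Otherwise let $\cB=\Mbar_g$ if $g\geq2$, and $\cB=\Mbar_{1,1}$ if $g=1$. Let $D$ be the boundary and $\pi\colon\cX\to\cB$ the universal curve.

The stack $\cB$ is smooth and proper over $\Z$, the divisor $D$ has relative normal crossings, and the coarse space is projective \cite{DM,Kn}. The stabilizers act faithfully on $\pi_*\omega_\pi^{\otimes3}$, or on $\pi_*\cO(3e)$ in genus one, where $e$ is the marking, because these line bundles are relatively very ample. With the log structure defined by $\pi^{-1}(D)$, the morphism $\pi$ is log smooth \cite{FKa}. So the family is admissible.

By stable reduction, $X$ defines a section $b\in\cB(\cO_K)$ for some $K$, after choosing an origin if $g=1$. By uniqueness of the stable model, $b$ meets $D$ only above $\Bad(X)$. Theorem~\ref{thm:families} applies.
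\end{proof}

\subsection{Orbifold cohomology and Hochschild homology}\label{subsec:cohomology}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
The abelian variety $A$ is an isogeny factor of the Jacobian of some curve $X$. Take a realization $(Y,\sigma)$ of $X$. Enlarge $K$ so that $A$, the isogeny decomposition and the embedding $X\subset Y_{\Qbar}$ are defined over $K$. Put $G=\langle\sigma\rangle$ and $\cY=[Y/G]$. Then
\[
\inertia\cY_K=\bigsqcup_{g\in G}[Y_K^g/G]
\]
has $X\times\mathsf BG$ as a connected component. This gives the first assertion.

A finite product of the admissible families used in \S\ref{subsec:curves} is admissible. So a product of curves $X$ has a realization by Theorem~\ref{thm:families}. The group $G$ acts trivially on $X$, and \eqref{eq:HKR} exhibits $\HH_*(X)$ as a direct summand of $\HH_*(\cY_{\Qbar})$.
\end{proof}

\section{Orbifold inertia of singular stacks}\label{sec:singular}

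In this section $k$ is algebraically closed of characteristic zero.

\begin{recollection}[Homotopy Lie algebra]\label{rec:Lie}
Let $A$ be a noetherian local $k$-algebra with residue field $k$. Its homotopy Lie algebra $\pi^*(A)=\bigoplus_{i\geq1}\pi^i(A)$ is a graded Lie superalgebra, functorial in $A$, with enveloping algebra $\mathrm{Ext}^*_A(k,k)$. We use three facts.
\begin{enumerate}\itemsep=0.2cm
\item The space $\pi^i(A)$ is naturally dual to $H_i(\bbL_{k/A})$ \cite{Qu}.
\item The sum of the solvable ideals of $\pi^*(A)$ is finite dimensional \cite{FHJLT}.
\item If $\pi^i(A)=0$ for $i\gg0$, then $A$ is a complete intersection \cite{Gu}.
\end{enumerate}
\end{recollection}

\begin{lem}\label{lem:Kreknin}
A Lie superalgebra $L$ over $k$ that has an even automorphism of finite order without nonzero fixed vectors is solvable.
\end{lem}

\begin{proof}
For ordinary Lie algebras, of any dimension, this is Kreknin's theorem \cite{Kr}. Let $\Lambda$ be the exterior algebra on countably many generators. Then
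\[
(L_{\mathrm{even}}\otimes\Lambda_{\mathrm{even}})\oplus(L_{\mathrm{odd}}\otimes\Lambda_{\mathrm{odd}})
\]
is an ordinary Lie algebra satisfying the same hypothesis, so it is solvable, of some length $m$. Solvability of length $m$ is a multilinear identity in $2^m$ variables. Evaluate it on elements $x_j\otimes\xi_j$, where the $x_j\in L$ are homogeneous and the $\xi_j$ are monomials of matching parity in disjoint sets of generators. The result is, up to sign, the corresponding iterated bracket of the $x_j$ tensored with $\prod\xi_j\neq0$. Hence $L$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lci}]
Let $A$ be the strictly henselian local ring of $\cY$ at $y$. The stabilizer of $y$ acts on $A$, and the transitivity triangle gives an equivariant equivalence $\bbL_{k/A}\simeq y^*\bbL_{\cY}[1]$.

Let $r$ be the order of $g$. Near $(y,g)$, the orbifold inertia is the mapping stack $\mathbf{Map}(\mathsf B(\Z/r),\cY)$. By the formula for its cotangent complex \cite[\S2.2 and \S4.2]{FPSS}, the fiber of $\bbL_{\inertiaDM\cY}$ at $(y,g)$ is the complex of $g$-coinvariants of $y^*\bbL_\cY$.

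If this complex is bounded, then by Recollection~\ref{rec:Lie}-(1) there is an integer $n$ such that $g$ fixes no nonzero vector of the ideal $\pi^{\geq n}(A)$. This ideal is solvable by Lemma~\ref{lem:Kreknin}, and hence finite dimensional by Recollection~\ref{rec:Lie}-(2). By Recollection~\ref{rec:Lie}-(3), $A$ is a complete intersection.
\end{proof}

\begin{eg}
Even a smooth sector does not force $\cY$ to be smooth. Let $g$ act by $-1$ on the cone $Z=\{x_1^3+x_2^3+x_3^3=0\}\subset\bbA^3$. The fiber of $\bbL_Z$ at the origin is spanned by the three coordinates and the equation, and $g$ acts on all of them by $-1$. The twisted sector of $\inertiaDM[Z/\langle g\rangle]$ therefore has zero cotangent complex, so it is the smooth stack $\mathsf B\langle g\rangle$.
\end{eg}

\end{document}
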